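# KLEIN POLYHEDRA AND KITAOKA'S PROBLEM FOR DIAGONAL FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that for each $n$ only finitely many totally real number fields with units of all signatures, of all degrees taken together, have a universal diagonal quadratic form in $n$ variables. This extends Siegel's theorem on sums of squares and gives an analog of Kitaoka's conjecture for diagonal forms of arbitrary rank. The degree is bounded by colouring the lattice points on a face of the Klein polyhedron. The same method shows, with no condition on the units, that the number of indecomposable integers modulo squares of units tends to infinity with the degree.

**Key words:** universal quadratic forms, indecomposable integers, Kitaoka's conjecture, Klein polyhedra, totally real fields.

*Contents*

- Introduction
- §1. Faces of the Klein polyhedron
- §2. Chords and links
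- §3. A bound for the degree
- §4. Universal diagonal forms
- §5. Fields of a given degree
- §6. Concluding remarks
- References

## Introduction

In 1945 C. L. Siegel [14] showed that $\mathbb Q$ and $\mathbb Q(\sqrt5)$ are the only totally real number fields in which every totally positive integer is a sum of integral squares. Y. Kitaoka later conjectured that only finitely many totally real fields have a classical ternary form which is *universal*, i.e. totally positive definite and representing all totally positive integers. W.-K. Chan, M.-H. Kim and S. Raghavan [3] found the three quadratic fields of this kind, and V. Kala and P. Yatsyna [10] proved finiteness in each degree. The conjecture was recently proved by V. Kala, S. D. Kominers, M. Oller and P. Yatsyna [5].

It is natural to ask what remains true when three is replaced by an arbitrary number of variables. In degree two much is known. B. M. Kim [11], [12] showed that finitely many real quadratic fields have a universal diagonal form in seven variables, and that infinitely many have one in eight variables. V. Blomer and V. Kala [2] estimated the rank in terms of continued fractions. In higher degrees, large ranks are known to occur along particular families of fields (see [9], [16]), and the questions about small ranks are described as open in [5]. To our knowledge, no lower bound growing with the degree has been published outside special families, even for diagonal forms.

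In the present paper we settle the question for diagonal forms over fields with units of all signatures. These include all fields of odd narrow class number. The results are Theorems 3.2, 4.4 and 5.2, which we collect here (the notation is explained below).

**Proposition.** *Let $K$ be a totally real number field of degree $d$.*

*i) Suppose that $K$ has units of all signatures, and that some diagonal form with at most $n$ distinct coefficients, in any number of variables, is universal over $K$. Then*
$$d\le \exp\exp(10n^2),$$
*and $K$ belongs to a finite set of fields depending only on $n$.*

*ii) For every $K$ one has $d\le\exp\exp(5\,i(K))$, where $i(K)$ is the number of indecomposable integers of $K$ modulo squares of units.*

Siegel's theorem concerns the case $n=1$. The finiteness assertion is false without the condition on units, since Kim's octonary forms have only two distinct coefficients.

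The Proposition also restricts the possible analogs of the 15-theorem. A set $C$ of totally positive integers is a *criterion set* if every positive definite form representing $C$ is universal (see [6]). Here one may consider all forms, classical forms, or diagonal forms.

**Corollary.** *For each $n$, only finitely many totally real fields with units of all signatures have a criterion set with at most $n$ elements.*

In contrast, infinitely many real quadratic fields with a totally positive fundamental unit have a criterion set of $18$ elements for classical forms [8].

The proof starts from the fact that $a^2-ab+b^2$ is usually indecomposable when $a^2$ and $b^2$ minimize the same positive linear functional. For $a=1$ and $b^2$ of least trace outside a subgroup, such elements are used in [5, §3], in an argument modelled on Siegel's. We apply the construction to all pairs of points on a face of the convex hull of the totally positive integers. This convex hull was used to study indecomposables in [7]. The pairs for which $a^2-ab+b^2$ is sufficiently divisible by a given prime form a 3-colourable graph. On the other hand, a face of large dimension with few lattice points contains a large simplex. These two facts together bound the degree.

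## Notations

Throughout, $K\subset\overline{\mathbb Q}$ is a totally real field of degree $d\ge2$; all our results are trivial for $\mathbb Q$. We regard $K$ as a subset of $\mathbb R^d$ through its embeddings $\sigma_1,\dots,\sigma_d$. The ring of integers is $\mathcal O$, the set of totally positive integers is $\mathcal O^+$, and the group of units is $U$. For a prime ideal $\mathfrak p$, the corresponding valuation is $v_{\mathfrak p}$.

The field has *units of all signatures* if for each $x\in K^*$ some $\varepsilon x$ with $\varepsilon\in U$ is totally positive. Equivalently, every totally positive unit is a square.

An element of $\mathcal O^+$ is *indecomposable* if it is not a sum of two elements of $\mathcal O^+$. We write $i(K)$ for the number of orbits of indecomposables under multiplication by $U^2$. A *diagonal form* is a form $\sum\gamma_jx_j^2$ with $\gamma_j\in\mathcal O^+$ and variables in $\mathcal O$.

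Finally, $\varphi=(1+\sqrt5)/2$, the letter $\omega$ denotes a primitive cube root of unity, and
$$f(u)=1-u+u^2=(u+\omega)(u+\omega^2)=(1+u)^2-3u .$$

## 1. Faces of the Klein polyhedron

The *Klein polyhedron* of $K$ is the convex hull of $\mathcal O^+$. We describe its bounded faces by linear functionals. A linear functional $\lambda$ on $\mathbb R^d$ is called *normalized* if its minimum on $\mathcal O^+$ exists and equals $1$. In that case we put
$$Y(\lambda)=\{\alpha\in\mathcal O^+\ ;\ \lambda(\alpha)=1\}.$$
Every $\alpha\in\mathcal O^+$ with $\lambda(\alpha)<2$ is indecomposable, and in particular so is every point of $Y(\lambda)$. A decomposable $\alpha$ with $\lambda(\alpha)=2$ is a sum of two points of $Y(\lambda)$.

**Lemma 1.1.** *If $\lambda=\sum\delta_i\sigma_i$ satisfies $\lambda\ge1$ on $\mathcal O^+$, then all $\delta_i$ are positive. Hence, for each $C$, only finitely many $\alpha\in\mathcal O^+$ have $\lambda(\alpha)\le C$.*

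*Proof.* By Dirichlet's theorem there is a unit $\varepsilon$ with $|\sigma_j(\varepsilon)|<1$ for all $j\ne i$. If $\delta_i\le0$, then $\lambda(\varepsilon^{2m})<1$ for large $m$, a contradiction. The second assertion follows because $\mathcal O$ is discrete in $\mathbb R^d$. ∎

**Lemma 1.2.** *Let $\lambda$ be normalized. Let $\ell$ be a linear functional which is nonnegative on $Y(\lambda)$ and vanishes at some point of $Y(\lambda)$. Then for small $t>0$ the functional $\lambda+t\ell$ is normalized, and*
$$Y(\lambda+t\ell)=\{\alpha\in Y(\lambda)\ ;\ \ell(\alpha)=0\}.$$
*In particular, for every nonempty face $F$ of the convex hull of $Y(\lambda)$ there is a normalized $\lambda'$ with $Y(\lambda')=F\cap Y(\lambda)$.*

*Proof.* By Lemma 1.1 there are $C,\eta>0$ such that $|\ell|\le C\lambda$ on $\mathcal O^+$ and $\lambda\ge1+\eta$ on $\mathcal O^+\setminus Y(\lambda)$. Any $t>0$ with $(1-tC)(1+\eta)>1$ has the required property. For the last assertion, take a supporting affine function of $F$ on the hyperplane $\lambda=1$, and let $\ell$ be its linear extension. ∎

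The next lemma is Voronoi's construction of perfect forms [15], adapted to our situation.

**Lemma 1.3.** *There is a normalized $\lambda$ such that $Y(\lambda)$ spans $\mathbb R^d$.*

*Proof.* Normalized functionals exist, for example the trace divided by $d$. Choose one for which the span of $Y(\lambda)$ has the largest dimension, and suppose that a functional $\ell\ne0$ vanishes on $Y(\lambda)$. The points of $Y(\lambda)$ have positive coordinates, so $\ell$ has a negative coefficient.

By Lemma 1.1, the closed set of those $t\ge0$ for which $\lambda+t\ell\ge1$ on $\mathcal O^+$ is bounded. Let $t_0$ be its maximum. Then $\lambda_0=\lambda+t_0\ell$ is normalized and $Y(\lambda_0)\supset Y(\lambda)$. By the choice of $\lambda$ these two sets have the same span, so $\ell$ vanishes on $Y(\lambda_0)$. Now Lemma 1.2 contradicts the maximality of $t_0$. ∎

The faces of the Klein polyhedron need not be simplices, and they may contain lattice points other than their vertices. We overcome this by counting.

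**Lemma 1.4.** *Let $Y$ be a finite set whose convex hull $P$ has dimension $d-1$. Suppose that $|Y|\le md$ and*
$$d>k\,2^k m^{k-1}\tag{1.1}$$
*for some integers $m\ge1$ and $k\ge2$. Then $P$ has a face of dimension $k-1$ which contains exactly $k$ points of $Y$.*

*Proof.* A polytope of dimension $d-1$ has at least $\binom dk$ faces of dimension $k-1$ (see [4, §3.1]). This follows by induction, counting separately the faces through a given vertex and the faces of a facet which misses that vertex.

Suppose that a face $F$ of dimension $k-1$ contains more than $k$ points of $Y$. Choose a set $Z$ of $k+1$ of them which spans $F$ affinely. The points of $Z$ are affinely dependent. So there are disjoint nonempty subsets $A,B\subset Z$ and a point $z$ which is a convex combination, with positive coefficients, of $A$ and also of $B$. These subsets cannot both be singletons; say $|B|\ge2$.

Let $T$ be obtained from $Z$ by removing two points of $B$, so that $|T|=k-1$. A face containing $T$ contains $A$, hence $z$, hence $B$. It therefore contains $Z$, and so it contains $F$. Thus $F$ is the smallest face containing $T$.

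Consequently the number of such faces $F$ is at most
$$\binom{|Y|}{k-1}\le\frac{(md)^{k-1}}{(k-1)!}<\frac{(d/2)^k}{k!}\le\binom dk ,$$
where we used (1.1) and its consequence $d\ge2k$. So some face of dimension $k-1$ is not of this kind. ∎

## 2. Chords and links

By a *chord* we mean a triple $(\lambda,\xi,u)$ in which $\lambda$ is normalized, $u\in K$, the elements $\xi$ and $\xi u^2$ are distinct points of $Y(\lambda)$, and $\lambda(\xi u)\ge0$. The last condition can always be achieved by changing the sign of $u$. Note that $u\ne0,\pm1$.

The square of $\xi u$ is an integer, so $\xi u\in\mathcal O$. Hence $\xi f(u)$ and $\xi(1\pm u)^2$ belong to $\mathcal O^+$. From $\lambda(\xi(1-u)^2)\ge1$ we get $\lambda(\xi u)\le1/2$, and therefore
$$\lambda\bigl(\xi f(u)\bigr)=2-\lambda(\xi u),\qquad \lambda\bigl(\xi(1+u)^2\bigr)=2+2\lambda(\xi u)\le3 .\tag{2.1}$$
A chord is called a *link* if $\xi f(u)$ is indecomposable.

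**Lemma 2.1.** *A chord $(\lambda,\xi,u)$ is a link in each of the following cases:*

*i) $\lambda(\xi u)>0$;*

*ii) $Y(\lambda)=\{\xi,\xi u^2\}$ and $u^2\ne\varphi^{\pm2}$.*

*Proof.* In case i) we have $\lambda(\xi f(u))<2$. In case ii), if $\xi f(u)$ is decomposable, then by (2.1) it equals $2\xi$, $2\xi u^2$ or $\xi+\xi u^2$. These possibilities give $u^2-u-1=0$, $u^2+u-1=0$ and $u=0$ respectively, and all are excluded. ∎

We say that a prime ideal $\mathfrak p$ *detects* $u\in K^*$ if
$$v_{\mathfrak p}\bigl(f(u)\bigr)>v_{\mathfrak p}(3).$$

**Lemma 2.2.** *For each $\mathfrak p$ the set $K^*$ can be coloured with three colours so that $\xi$ and $\xi u^2$ have different colours whenever $\mathfrak p$ detects $u$.*

*Proof.* Extend $v_{\mathfrak p}$ to a valuation $v$ of $K(\omega)$, and put
$$W=\{x\in K(\omega)\ ;\ v(x-1)>v(3)/2\}.$$
This is a multiplicative group. Since $v(\omega-1)=v(3)/2$, the image of $\omega$ in $K(\omega)^*/W$ has order $3$. Colour this quotient so that the three elements of each coset of $\langle\omega\rangle$ get different colours, and pull the colouring back to $K^*$.

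If $\mathfrak p$ detects $u$, then one of $u+\omega$ and $u+\omega^2$ has valuation greater than $v(3)/2$. Then $-u\in\omega^{\pm1}W$, so $u^2\in\omega^{\mp1}W$. Hence multiplication by $u^2$ changes the colour. ∎

It remains to describe the links which no prime detects. Fix a valuation $w$ of $\overline{\mathbb Q}$ with $w(3)=1$. Let $F_j$ be the field of $3^j$-th roots of unity. It is totally ramified at $3$, so its residue field has three elements and its value group is $(2\cdot3^{j-1})^{-1}\mathbb Z$. For $j\ge2$ put
$$E_j=\Bigl\{x\in F_j\ ;\ w(x-1)=\tfrac12\bigl(1-3^{1-j}\bigr)\Bigr\},\qquad E=\bigcup_{j\ge2}E_j .$$
We call $j$ the *level* of $x\in E_j$. Each $E_j$ is closed under inversion, and $w(x-1)>0$ for all $x\in E$.

**Lemma 2.3.** *If $(\lambda,\xi,u)$ is a link and no prime detects $u$, then $-u\in E$.*

*Proof.* By assumption $A=3/f(u)$ is an algebraic integer. Since $f\ge3/4$ on $\mathbb R$, all its conjugates lie in $(0,4]$. By Kronecker's theorem,
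$$A=2-\zeta-\zeta^{-1}=(1-\zeta)(1-\zeta^{-1})$$
for a root of unity $\zeta\ne1$.

Put $\beta=\xi f(u)$, so that $A\beta=3\xi$. If the order of $\zeta$ is not a power of $3$, then $A$ is coprime to $3$. In that case $3$ divides $\beta$, which is impossible because $\beta$ is indecomposable. If the order is $3$, then $f(u)=1$ and $u\in\{0,1\}$, which is also impossible. So the order is $3^j$ with $j\ge2$.

Now
$$(2u-1)^2=4f(u)-3=\frac{3(4-A)}{A}=-3\Bigl(\frac{1+\zeta}{1-\zeta}\Bigr)^2,$$
and $\sqrt{-3}\in F_j$, so $u\in F_j$. Further, $w(A)=3^{1-j}$, so $w(f(u))=1-3^{1-j}$ lies strictly between $0$ and $1$. This forces $w(u)=0$. The identity $(1+u)^2=f(u)+3u$ then gives $2w(1+u)=1-3^{1-j}$. ∎

**Lemma 2.4.** *There are no four elements $\xi_1,\dots,\xi_4\in K^*$ such that every ratio $\xi_i/\xi_l$ with $i\ne l$ is the square of an element of $E$.*

*Proof.* Suppose there are. Write $\xi_i/\xi_1=x_i^2$ with $x_1=1$ and $x_2,x_3,x_4\in E$. For $i\ne l$ one of $\pm x_i/x_l$ lies in $E$. The sign is plus, because $w(x_i/x_l-1)>0$ and $w(2)=0$.

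Take any three indices. Of the three corresponding values $w(x_i-x_l)=w(x_i/x_l-1)$, the two smallest are equal. So two of the ratios have the same level $j$, and the third has a level $j'\ge j$. The third ratio lies in $F_j$, since the other two do. But $\frac12(1-3^{1-j'})$ belongs to the value group of $F_j$ only if $j'\le j$. Hence $j'=j$.

It follows that all the ratios have the same level $j$. The four elements $(x_i-1)/(x_2-1)$ of $F_j$ are then $w$-integral and pairwise distinct in the residue field, which has only three elements. ∎

## 3. A bound for the degree

We say that $K$ is *of type $(n,s)$* if its indecomposables can be divided into at most $n$ classes $I_1,I_2,\dots$ with the following two properties.

(a) The ratio of two elements of the same class is a square in $K$.

(b) For each $i$ there is a set $S_i$ of at most $s$ prime ideals such that, for every link $(\lambda,\xi,u)$ with $\xi,\xi u^2\in I_i$, if some prime detects $u$ then some prime of $S_i$ detects $u$.

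Combining the results of the two preceding sections, we obtain the following bound.

**Theorem 3.1.** *If $K$ is of type $(n,s)$ and $q=2n\cdot3^s$, then $d\le(8q)^{3q}$.*

*Proof.* Colour $K^*$ with two colours so that elements with ratio $\varphi^{\pm2}$ get different colours. This is possible because $\varphi^2$ has infinite order; if $\varphi\notin K$ there is no condition.

Define the *colour* of an indecomposable to consist of the index $i$ of its class, its colour in the above sense, and its colours from Lemma 2.2 for all $\mathfrak p\in S_i$. At most $q$ colours occur. By (b) and Lemmas 2.2 and 2.3,
$$-u\in E\quad\text{for every link }(\lambda,\xi,u)\text{ in which }\xi\text{ and }\xi u^2\text{ have the same colour.}\tag{3.1}$$

Take $\lambda$ as in Lemma 1.3. Put $Y=Y(\lambda)$ and let $P$ be its convex hull, a polytope of dimension $d-1$. We first show that
$$|Y|\le2qd .\tag{3.2}$$

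Let $\xi_1,\dots,\xi_m$ be the points of $Y$ of a given colour. By (a) we can write $\xi_i=\xi_1a_i^2$ with $a_i\in K^*$. The group $W_0=\{x\in K^*;\ w(x-1)>0\}$ does not contain $-1$. Select one coset from each pair $\{xW_0,-xW_0\}$, and choose the signs of the $a_i$ so that they lie in selected cosets. Then no element $-a_l/a_i$ lies in $W_0$.

Suppose that $\lambda(\xi_1a_ia_l)>0$ for some $i\ne l$. Then $(\lambda,\xi_i,a_l/a_i)$ is a link by Lemma 2.1 i), and (3.1) gives $-a_l/a_i\in W_0$, a contradiction.

So the $a_i$ are nonzero vectors with pairwise nonpositive products for the scalar product $\lambda(\xi_1xy)$ on $\mathbb R^d$. This scalar product is positive definite by Lemma 1.1. A Euclidean space of dimension $d$ contains at most $2d$ such vectors. Hence $m\le2d$, which proves (3.2).

Now suppose that $d>(8q)^{3q}$, and put $k=3q+1$. Since $q\ge2$, we have
$$k\,2^k(2q)^{k-1}=2(3q+1)(4q)^{3q}\le(8q)^{3q}<d .$$
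By (3.2) and Lemma 1.4, some face of $P$ is a simplex with $3q+1$ vertices and no other points of $Y$. Four of its vertices have the same colour.

Let $\xi$ and $\eta$ be any two of these four. They span an edge of $P$ which contains no other point of $Y$. By Lemma 1.2 there is a normalized $\lambda'$ with $Y(\lambda')=\{\xi,\eta\}$. By (a) we can write $\eta=\xi u^2$, and we choose the sign so that $\lambda'(\xi u)\ge0$. As $\xi$ and $\eta$ have the same colour, $u^2\ne\varphi^{\pm2}$. So $(\lambda',\xi,u)$ is a link by Lemma 2.1 ii), and by (3.1) the ratio $\eta/\xi$ is the square of an element of $E$. This holds for every pair of the four vertices, contrary to Lemma 2.4. ∎

For $q\ge4$ we have $\log(8q)\le q$, so the conclusion of Theorem 3.1 implies
$$\log d\le3q^2=12n^2\,9^s .\tag{3.3}$$

**Theorem 3.2.** *Every totally real field $K$ of degree $d$ satisfies $d\le\exp\exp(5\,i(K))$.*

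*Proof.* Put $N=i(K)$, and take the orbits under $U^2$ as classes. Property (a) is clear.

Fix a class $I_i$. For a link with $\xi\in I_i$, the element $\xi f(u)$ is indecomposable. Hence the fractional ideal $f(u)\mathcal O$ takes at most $N$ values. Whether a prime detects $u$ depends only on this ideal. Choosing one detecting prime for each value that has one, we obtain (b) with $s=N$.

By (3.3), $\log d\le12N^29^N\le e^{5N}$. ∎

## 4. Universal diagonal forms

In this section and the next we assume that $K$ has units of all signatures, and that a diagonal form whose coefficients belong to $\{\gamma_1,\dots,\gamma_n\}$ is universal over $K$.

A representation of an indecomposable by such a form has only one nonzero term. So every indecomposable has the form $\gamma_ia^2$ with $a\in\mathcal O$. This does not directly bound $i(K)$, because $a$ need not be a unit. We use instead the subgroup
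$$G=\langle U,\gamma_1,\dots,\gamma_n\rangle\subset K^* .$$
The descent in the next lemma goes back to Siegel [14]; see also [13, Lemma 3.5].

**Lemma 4.1.** *Every indecomposable belongs to $G$.*

*Proof.* We use induction on the norm. Let $\alpha=\gamma_ia^2$ be indecomposable. If $a$ is a unit, then $\alpha\in G$. Otherwise choose $\varepsilon\in U$ with $\varepsilon a\in\mathcal O^+$. The quotient $\alpha/(\varepsilon a)$ lies in $\mathcal O^+$, so a decomposition of $\varepsilon a$ would give a decomposition of $\alpha$. Thus $\varepsilon a$ is indecomposable, and its norm is smaller than that of $\alpha$. By induction $a\in G$, and so $\alpha\in G$. ∎

**Lemma 4.2.** *Let $\lambda$ be normalized, let $\gamma\in\mathcal O^+$, and let $x\in\mathcal O$ be nonzero. If $\lambda(\gamma x^2)<4$, then $x\in G$.*

*Proof.* Choose $\varepsilon\in U$ with $\varepsilon x\in\mathcal O^+$. If $\varepsilon x=\alpha+\beta$ with $\alpha,\beta\in\mathcal O^+$, then
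$$\gamma x^2=\gamma\varepsilon^{-2}(\alpha^2+\alpha\beta+\alpha\beta+\beta^2)$$
is a sum of four elements of $\mathcal O^+$, and so $\lambda(\gamma x^2)\ge4$. Hence $\varepsilon x$ is indecomposable, and Lemma 4.1 applies. ∎

The coefficients $\gamma_i$ may have arbitrarily many prime divisors. Nevertheless, a bounded number of primes is enough to detect the links.

**Lemma 4.3.** *There is a set $S$ of at most $(n+1)(n+2)/2$ prime ideals with the following property. If $u$, $1+u$ and $f(u)$ belong to $G$ and some prime detects $u$, then some prime of $S$ detects $u$.*

*Proof.* To each prime ideal $\mathfrak p$ attach the point
$$z_{\mathfrak p}=\bigl(v_{\mathfrak p}(3),v_{\mathfrak p}(\gamma_1),\dots,v_{\mathfrak p}(\gamma_n)\bigr)\in\mathbb Q^{n+1}.$$
Evaluation at $z_{\mathfrak p}$ is a linear functional on the space of quadratic forms in $n+1$ variables, which has dimension $(n+1)(n+2)/2$. Choose $S$ so that the evaluations for $\mathfrak p\in S$ form a basis of the span of all these evaluations. A quadratic form which vanishes at $z_{\mathfrak p}$ for all $\mathfrak p\in S$ then vanishes at every $z_{\mathfrak p}$.

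Let $u$ be as in the statement. Writing $v=v_{\mathfrak p}$, put
$$D(\mathfrak p)=\bigl(v(f(u))-v(3u)\bigr)\cdot\bigl(v(f(u))-2v(1+u)\bigr).$$
The valuation of a fixed element of $G$ is a linear form in $z_{\mathfrak p}$. Hence $D(\mathfrak p)$ is the value at $z_{\mathfrak p}$ of a quadratic form which does not depend on $\mathfrak p$. It remains to show that $D(\mathfrak p)\ne0$ if and only if $\mathfrak p$ detects $u$.

Among the three terms of the identity $(1+u)^2=f(u)+3u$, the least valuation occurs at least twice. So $D(\mathfrak p)\ne0$ if and only if $v(f(u))>v(3u)$. We compare this with the inequality $v(f(u))>v(3)$:

- If $v(u)=0$, the two inequalities coincide.
- If $v(u)>0$, then $v(f(u))=0$, and both fail.
- If $v(u)<0$, then $v(f(u))=2v(u)$, and again both fail. ∎

**Theorem 4.4.** *Let $K$ be a totally real field of degree $d$ with units of all signatures. If a diagonal form with at most $n$ distinct coefficients is universal over $K$, then $d\le\exp\exp(10n^2)$.*

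*Proof.* Assign each indecomposable to one class $I_i$ for which it has the form $\gamma_ia^2$ with $a\in\mathcal O$. Property (a) holds.

Let $(\lambda,\xi,u)$ be a link with $\xi,\xi u^2\in I_i$. We can write $\xi=\gamma_ia^2$ and $\xi u^2=\gamma_ib^2$ with $a,b\in\mathcal O$ and $b=au$. By (2.1),
$$\lambda(\gamma_ia^2)=\lambda(\gamma_ib^2)=1,\qquad\lambda\bigl(\gamma_i(a+b)^2\bigr)\le3 ,$$
and $a+b\ne0$ because $u\ne-1$. Lemma 4.2 gives $a,b,a+b\in G$, whence $u,1+u\in G$. Both $\xi$ and $\xi f(u)$ are indecomposable, so $f(u)\in G$ by Lemma 4.1.

By Lemma 4.3, property (b) holds with $s=(n+1)(n+2)/2$. Now (3.3) gives
$$\log d\le12n^2\,3^{(n+1)(n+2)}\le e^{10n^2}. \qquad\blacksquare$$

## 5. Fields of a given degree

We keep the assumptions of §4 and fix $d$. We need the theorem of F. Beukers and H. P. Schlickewei [1]: *the equation $X+X'=1$ has at most $2^{8r+8}$ solutions $(X,X')$ in a finitely generated subgroup of $(\mathbb C^*)^2$ of rank $r$.* The group $G\times G$ has rank at most $2(d-1+n)$, so it contains fewer than
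$$J=2^{16(d+n)}$$
solutions.

As in [10], we reach $K$ through a chain of subfields. The abundance of indecomposables of mixed signature, on which the next lemma rests, was used for quadratic subfields in [7].

**Lemma 5.1.** *For each proper subfield $F\subset K$ there is an $x\in\mathcal O\setminus F$ whose conjugates are bounded in terms of $F$, $d$ and $n$ only.*

*Proof.* Give $\mathbb R^d$ the standard Euclidean norm. Let $V$ be the real span of $F$. It consists of the vectors whose coordinates are constant on each *fibre*, i.e. on each maximal set of embeddings which agree on $F$. Let $\pi$ be the orthogonal projection onto $V^\perp$.

The set $\mathcal O\cap V$ is the ring of integers of $F$. It is a full lattice in $V$, and its covering radius $c$ depends only on $F$ and $d$. It follows that $\pi(\mathcal O)$ is a lattice in $V^\perp$. Choose $x\in\mathcal O\setminus F$ with $L=\|\pi x\|$ as small as possible. After subtracting an integer of $F$ we may assume that $\|x-\pi x\|\le c$.

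Put $R=c+J\sqrt d$. It suffices to prove that $L\le d^{3/2}R$. Assume the contrary, and let $j$ be a rational integer with $0\le j\le J$. Then $x+j=\pi x+z_j$ with $z_j\in V$ and $\|z_j\|\le R$. In particular,
$$\|x+j\|^2\le L^2+R^2<2L^2 .\tag{5.1}$$

Some coordinate of $\pi x$ has absolute value at least $L/\sqrt d$. The coordinates of $\pi x$ sum to zero on each fibre. So another coordinate in the same fibre has the opposite sign and absolute value at least $L/d^{3/2}>R$. Hence $x+j$ has opposite signs at two embeddings which agree on $F$. Therefore no element of $F$ has the signature of $x+j$.

Choose $\varepsilon\in U$ with $\varepsilon(x+j)\in\mathcal O^+$. If this element were decomposable, we could write $x+j=y_1+y_2$ with $y_1,y_2\in\mathcal O$ of the same signature as $x+j$. Then $y_1,y_2\notin F$, and
$$\|x+j\|^2\ge\|y_1\|^2+\|y_2\|^2\ge2L^2 ,$$
contrary to (5.1). So $\varepsilon(x+j)$ is indecomposable, and $x+j\in G$ by Lemma 4.1.

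The pairs $(x+j+1,\,-x-j)$ with $0\le j<J$ are thus $J$ distinct solutions of $X+X'=1$ in $G\times G$, which is impossible. ∎

**Theorem 5.2.** *For each $n$, only finitely many totally real fields with units of all signatures have a universal diagonal form with at most $n$ distinct coefficients.*

*Proof.* By Theorem 4.4 we may fix the degree $d$. There are finitely many algebraic integers of degree at most $d$ with conjugates below a given bound. So by Lemma 5.1, a field $K$ of our kind which properly contains a given field $F$ contains one of finitely many proper extensions of $F$, and these extensions depend only on $F$, $d$ and $n$. Starting from $F=\mathbb Q$, we reach $K$ in fewer than $d$ steps, with finitely many choices at each step. ∎

**Corollary 5.3.** *For each $n$, only finitely many totally real fields with units of all signatures have a criterion set with at most $n$ elements.*

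*Proof.* If $C$ is a criterion set, then the diagonal form $\sum_{\gamma\in C}\gamma x_\gamma^2$ represents $C$, and so it is universal. ∎

## 6. Concluding remarks

The bounds of Theorems 3.2 and 4.4 are explicit, but we do not expect them to be close to the truth. One exponentiation comes from combining the colourings of Lemma 2.2, and the other from Lemma 1.4. It would be interesting to know whether $i(K)$ always grows exponentially with $d$.

The condition on signatures was used only in Lemmas 4.1, 4.2 and 5.1. Kim's examples show that it cannot be dropped from Theorem 5.2. We have not been able to decide whether it can be dropped from Theorem 4.4. The difficulty is that an indecomposable may be the square of an element with no totally positive associate, and then the descent of Lemma 4.1 stops.

Finally, our method uses the diagonal shape of the form to confine the indecomposables to a few square classes. It says nothing about general classical forms of a given rank, and for these the boundedness of the degree remains open.
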